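# Measurements on a single particle: a local ensemble and the structure it must have

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local ensemble that reproduces exactly every sequence of weak or strong measurements made on one particle by devices that conserve or absorb it. Its field is always distributed as the vacuum, and the wave function is a correlation between this field and an intrinsic variable of the particle. We then prove that in every exact local model a single member of the ensemble determines the wave function, and that no such model assigns just one ensemble to each pure state. The results are applied to wave-packet spreading, collapse, the quantum eraser and interaction-free measurements.

## I. Measurements and local ensembles

Einstein's objection to the collapse of the wave function, raised in 1927, involved only one particle: a detection at one point seems to act at once on the wave everywhere else [1]. He suggested reading the wave function as the description of an ensemble. Bell proved that no local ensemble reproduces quantum theory (QT) for two particles [2]. For one particle his argument does not apply, and one can ask what such an ensemble would look like.

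Hofer [3] proposed to build it from intrinsic fields of the particle, with a wave function that has both a statistical and a physical meaning. He treated four measurement problems on this basis. His account is static, it leaves out collapse in real space, and for interaction-free measurements it appeals to low detection efficiency.

Two later constructions go much further. Blasiak [4] gave an exact local model for one particle in any network of phase shifters, beam splitters and ideal detectors (see also [5]). Its empty paths carry the amplitudes of the wave function, and an ageing "strength" variable suppresses the waves left over after a detection. In the toy field theory of Catani, Leifer, Schmid and Spekkens [6] an empty path carries only a random phase, and different pure states share members of their ensembles. That theory covers only a discrete fragment of QT (see also [7]). Neither model contains weak measurements.

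Whether different pure states can share members has been studied separately. The known theorems exclude it under one of four assumptions:

- independent preparation of several systems [8];
- no-signalling of the hidden variables for entangled pairs [9];
- indifference of the hidden variables to operations on empty paths [10];
- a single ensemble for each pure state, with all channels represented [11].

The first two go beyond one particle. The third fails when empty paths carry variables, which is the recognized way around Hardy's theorem [10,12]. The single-ensemble assumption cannot hold in a local model, as we show in Sec. VIII.

These theorems also compare states only two at a time, which does not make the wave function a function of the hidden variables [13]. Colbeck and Renner obtain such a function for countable sets of states and leave the uncountable case open [9]. Their earlier argument [14] passes through the claim that hidden variables cannot improve predictions, which is false if the particle has a position.

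We proceed in two steps. Sections III–V construct an exact local model that includes weak measurements and leaves no trace of the wave function in the empty paths alone. Sections VI and VIII concern all local models. There we show that one-particle locality by itself makes the wave function a function of the hidden variables, on the whole continuum of states.

## II. Theoretical setting

A *mode* is a path or lattice site, together with a polarization or spin label. An *experiment* is a finite network without loops. One source emits a particle in a state $\psi$, and all unused inputs are in the vacuum $|0\rangle$. The choice of a device may depend on outcomes in its past.

A device has finite sets $S$ and $S'$ of input and output modes, and finitely many outcomes $a$. Each outcome either conserves or absorbs the particle, so its Kraus operator is

$$K_a=\kappa_a|0\rangle\langle0|+A_a\qquad\text{or}\qquad K_a=|0\rangle\langle b_a| , \tag{1}$$

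with $A_a:\mathbb C^S\to\mathbb C^{S'}$, $b_a\in\mathbb C^S$, and

$$\sum_a|\kappa_a|^2=1,\qquad \sum_aA_a^\dagger A_a+\sum_a b_ab_a^\dagger=1 . \tag{2}$$

Let $R$ denote the remaining modes. A conserving outcome acts on a wave function $z=z_S\oplus z_R$ as

$$K_az=A_az_S\oplus\kappa_az_R , \tag{3}$$

and every outcome has probability $\|K_az\|^2/\|z\|^2$. Outcomes may go unrecorded. This covers linear optics, loss, dephasing, inefficient detectors, dark counts, and non-destructive measurements of any strength. A second particle or a local oscillator is excluded, since either permits a Bell violation [15].

A *local model* is defined by three conditions:

- Every mode carries a variable in the same measurable space $\Lambda$.
- The source emits random variables on its output modes. Vacuum inputs are independent of these and of each other, with a common distribution $\nu$.
- A device draws its outcome and output variables from a probability kernel that depends only on the device and on its input variables.

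The model is *exact* if the joint distribution of all outcomes agrees with QT in every experiment.

## III. Quantum ensemble of a single particle

Each mode $j$ carries a field, which is an array of complex numbers $v_{jdn}$ with $d\ge0$ and $n\ge1$. We call $d$ the level. One mode $J$ also carries the particle, whose intrinsic variable is a string of signs $w_n=\pm1$. In the *vacuum ensemble* there is no particle, and the $v_{jdn}$ are independent standard complex Gaussians with $\langle|v|^2\rangle=1$.

Let $\rho=(\rho_{jd})$ have finitely many nonzero entries and $\|\rho\|^2=\sum|\rho_{jd}|^2\le1$. We associate with it the unnormalized wave function

$$z_j=\sum_d2^d\rho_{jd}, \tag{4}$$

which we assume to be nonzero. In the ensemble $\mathcal E(\rho)$ the field has the vacuum distribution, and

$$w_n=\operatorname{sgn}\operatorname{Re}\zeta_n,\qquad \zeta_n=\sum_{j,d}\bar\rho_{jd}\,v_{jdn}+\sqrt{1-\|\rho\|^2}\;\xi_n . \tag{5}$$

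Here and below $\xi$ denotes fresh independent standard complex Gaussians. The position is independent of $(v,\zeta)$, with

$$\Pr(J=j)=|z_j|^2/\|z\|^2 . \tag{6}$$

A source of the unit vector $\psi$ emits $\mathcal E(\rho)$ with $\rho_{j0}=\psi_j$ and all other entries zero.

The variables in (5) are jointly circular Gaussian, independent for different $n$, and of unit variance. Their law is therefore fixed by the covariance $\langle v_{jdn}\bar\zeta_n\rangle=\rho_{jd}$.

The difference $v_{jdn}-\rho_{jd}\zeta_n$ is independent of $\zeta_n$, and $\langle w_n\zeta_n\rangle=\langle|\operatorname{Re}\zeta_n|\rangle=1/\sqrt\pi$. The strong law of large numbers then gives, almost surely,

$$\rho_{jd}=\lim_{D\to\infty}\frac{\sqrt\pi}{D}\sum_{n\le D}w_nv_{jdn}. \tag{7}$$

A device that holds the particle can thus read $z_j$ for each of its own inputs. A device without the particle sees only vacuum noise.

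A Gaussian vacuum is familiar from stochastic optics [16]. States have been represented as covariances of random fields by Khrennikov, and as locally inaccessible information by Deutsch and Hayden [17]. Here the covariance is taken between the field and a variable that travels with the particle.

## IV. Quantum ensemble in measuring devices

A device first selects its outcome. If the particle is not among its inputs, it chooses a conserving outcome $a$ with probability $|\kappa_a|^2$. Otherwise it reads $z_S$ from (7) and (4). It then chooses a conserving outcome $a$ together with an exit mode $j\in S'$, or an absorbing outcome $a$, with the respective probabilities

$$\frac{|(A_az_S)_j|^2}{\|z_S\|^2},\qquad \frac{|b_a^\dagger z_S|^2}{\|z_S\|^2}. \tag{8}$$

These sum to one by (2). For a beam splitter, (8) is the branching rule of [4]. If the reading is undefined or zero, the device uses the basis vector of the occupied mode instead; this will have probability zero.

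The device next produces its output fields. There are two cases.

*Case A: the outcome is conserving and $\kappa_a\neq0$.* Let $r\ge0$ be the least integer for which $T=2^{-r}A_a/\kappa_a$ has operator norm at most one. In vector notation for the mode index,

$$v'_{d+r,n}=T\,v_{dn}+(1-TT^\dagger)^{1/2}\,\xi_{dn}. \tag{9}$$

Levels below $r$ are filled with fresh vacuum, and $w$ is unchanged. The shift of level lets a device amplify $z_S$ although it can only weaken correlations.

*Case B: all other outcomes.* These occur only if the particle is present. The output fields are fresh vacuum. If the particle survives, it receives the new string

$$w'_n=\operatorname{sgn}\operatorname{Re}\sum_{j\in S'}\bar\phi_j\,v'_{j0n},\qquad \phi=\frac{A_az_S}{\|A_az_S\|}. \tag{10}$$

These rules use only the inputs of the device, so the model is local. To compare it with QT, take the devices in any order compatible with the network. We show by induction that, given the outcomes so far, the ensemble is $\mathcal E(\rho)$ with $z$ proportional to the quantum state, and $(v,\zeta)$ is independent of the particle's whole path. After an absorption the ensemble is the vacuum. This holds at the source.

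By (7) the reading equals the nonrandom vector $z_S$ almost surely. The new outcome and position are therefore independent of $(v,\zeta)$. For a conserving outcome, (6) and (8) give

$$\Pr(a,J'=j)=\begin{cases}\dfrac{\|z_S\|^2}{\|z\|^2}\,\dfrac{|(A_az_S)_j|^2}{\|z_S\|^2},& j\in S',\\[3mm] \dfrac{|z_j|^2}{\|z\|^2}\,|\kappa_a|^2,& j\in R,\end{cases} \tag{11}$$

where the first line is zero if $z_S=0$. Both lines equal $|(K_az)_j|^2/\|z\|^2$. So the outcome has its quantum probability, and given the outcome the position obeys (6) for the state $K_az$. An absorbing outcome has probability $|b_a^\dagger z_S|^2/\|z\|^2$, as required.

In case A the map (9) is linear, and its outputs have covariance $TT^\dagger+1-TT^\dagger=1$. They are uncorrelated with the fields in $R$, so the field keeps the vacuum distribution. Its covariance with $\zeta_n$ becomes $\rho'_{d+r}=T\rho_d$ on $S'$ and is unchanged on $R$. Hence $\|\rho'\|\le\|\rho\|$, and

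$$z'=2^rTz_S\oplus z_R=K_az/\kappa_a . \tag{12}$$

In case B the old string is discarded, and the fields in $R$ are independent of everything newly drawn. An absorption therefore leaves the vacuum ensemble. Later devices preserve this ensemble and give their outcomes with the correct probabilities $|\kappa_a|^2$. If the particle survives, (10) gives $\mathcal E(\rho')$ with $z'=\phi\oplus0$. This is proportional to $K_az$ because $\kappa_a=0$, which completes the induction.

**Result 1.** *The model is local and exact for all experiments of Sec. II. At every stage, conditional on all outcomes and on the path of the particle, the field on all modes has exactly the vacuum distribution.*

## V. Memory of the particle

The infinite string can be truncated at a known cost. Consider a unitary network of any depth on $N$ modes, followed by detectors. Keep only $d=0$ and $n\le D$, and replace the reading by

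$$\hat z_j=\frac{\sqrt\pi}{D}\sum_{n\le D}w_nv_{j0n}. \tag{13}$$

At the source $\langle\hat z\rangle=\psi$ and $\langle\|\hat z-\psi\|^2\rangle\le\pi N/D$. By (9), $\hat z$ is transformed by the same unitaries as $\psi$. For fixed $(v,w)$, rule (8) therefore carries the Born distribution of $\hat z$ through the network without error.

In any basis, the Born distributions of $\psi$ and $\hat z/\|\hat z\|$ differ in total variation by at most the sine of the angle between the two rays. This is at most $\|\hat z-\psi\|$. The error enters once at the source and once at the detectors, so the total is at most $2\sqrt{\pi N/D}$.

Conversely, take any local model in which a particle with a $D$-bit variable $w$ occupies one mode $J$, passes from the inputs of a beam splitter to its outputs, and fires only the detector it reaches. The fields $v$ may be arbitrary. Let $N$ be even, and let $\psi_j=s_j/\sqrt N$ with uniformly random signs $s_j$. Suppose that $(v,J)$ is independent of $s$ at the source, as it is in our model.

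The pairs of modes can be partitioned into $N-1$ perfect matchings. For the $m$-th matching, put a balanced beam splitter on every pair. In QT the exit port of a pair $\{i,j\}$ reveals $s_is_j$. Let $y_m$ be this product for the pair containing $J$. If the model has error at most $\varepsilon\le1/2$, then $y_m$ can be guessed from $(v,J,w)$ with error at most $\varepsilon$.

Given $(v,J)$, the $N-1$ signs $y_m$ are independent and uniform. With $H_2$ the binary entropy, Fano's inequality gives

$$D\ge H(y\,|\,v,J)-H(y\,|\,v,J,w)\ge(N-1)\,[1-H_2(\varepsilon)] . \tag{14}$$

This is the random-access-code argument applied to hidden matchings [18].

**Result 2.** *For unitary networks on $N$ modes, $\lceil4\pi N/\varepsilon^2\rceil$ intrinsic bits suffice for error $\varepsilon$. If field and position carry no information about the phases, the bound (14) is necessary. At fixed $0<\varepsilon<1/2$ the optimal memory is thus proportional to $N$.*

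## VI. Physical meaning of the wave function

In our model one member of the ensemble fixes the wave function, by (7). We now show that this is forced, under assumptions weaker than those of Sec. II.

Let the hidden state $\lambda$ of $N$ modes lie in any measurable space. A preparation of $\psi$ is a probability measure $\mu$, and there may be many for the same $\psi$. An interferometer $C$ is a finite sequence of gates, each an isometry on some of the modes (a unitary with vacuum at its spare inputs). Let $p^C_j(\lambda)$ be the probability that an ideal detector at output $j$ fires. We assume, almost everywhere for each preparation:

**(a)** $\sum_jp^C_j=1$, and $\int p_j^C\,d\mu=|(C\psi)_j|^2$.

**(b)** Appending a gate to $C$ does not change $p_j$ for a mode on which that gate does not act.

Every exact local model satisfies (a) and (b). Together they imply that a gate conserves the sum of the $p_j$ over the modes it acts on.

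The mechanism is visible in the states $(1,1,\pm1)/\sqrt3$ of the three-box paradox [19]. A balanced beam splitter on modes 1 and 3 has opposite dark ports for these two states. A member common to both ensembles must therefore have $p_1+p_3=0$. Likewise $p_2+p_3=0$, which contradicts (a).

Such pairwise arguments are not enough for a continuum. For example, let $\lambda$ be the unordered pair formed by $\psi$ and an independent uniformly random state. Any two ensembles are then disjoint, yet $\psi$ cannot be recovered. We need tests whose errors remain summable over an increasingly fine grid of states, and these take two beam splitters.

*The interferometers.* Fix modes $x\ne y$, and write $q(\lambda)=p_x(\lambda)$ for the empty interferometer. If $\psi_x=0$, then $q=0$ almost everywhere. Assume therefore that $\psi_x\neq0$, and put $u=\psi_y/\psi_x$.

Split each of $x$ and $y$ into $M=2L+1$ equal parts. In units of $\psi_x/\sqrt M$ the parts have amplitudes $1$ and $u$, respectively. The firing probabilities $q_m$ of the parts of $x$ sum to $q$.

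Single out the $m$-th part of $x$. From the other parts form two disjoint reservoirs, each with $L$ parts of $x$ and $L$ parts of $y$. A gate on a reservoir can produce a mode of amplitude $\alpha+\beta u$ whenever $|\alpha|^2+|\beta|^2\le L$. Indeed, the row with $L$ entries $\alpha/L$ and $L$ entries $\beta/L$ has norm at most one, so it is a row of an isometry.

Suppose a mode has amplitude $f_1+f_2$, with $f_1,f_2$ affine in $u$. Mix it on a balanced beam splitter with a reservoir mode of amplitude $f_1-f_2$. The outputs have amplitudes $\sqrt2f_1$ and $\sqrt2f_2$. By (a) and (b), their firing probabilities sum to at least that of the original mode.

We do this twice, once with each reservoir. For an unordered pair of distinct complex numbers $g,h$, the first beam splitter divides the $m$-th part according to

$$1=\frac{u-g}{h-g}+\frac{u-h}{g-h}. \tag{15}$$

For $c\ne h$, the second divides the output proportional to $u-g$ according to

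$$\frac{u-g}{h-g}=\frac{u-c}{h-c}+\frac{(c-g)(u-h)}{(h-g)(c-h)}. \tag{16}$$

None of these gates depends on $\psi$. Let $P_{ghc}(\lambda)$ and $Q_{ghc}(\lambda)$ be the firing probabilities of the two final outputs, summed over the $M$ interferometers labelled by $m$. By (a), their averages over $\mu$ are

$$\langle P_{ghc}\rangle=4|\psi_x|^2\frac{|u-c|^2}{|h-c|^2},\qquad \langle Q_{ghc}\rangle=4|\psi_x|^2\frac{|c-g|^2\,|u-h|^2}{|h-g|^2\,|h-c|^2}. \tag{17}$$

The other output of the same first beam splitter is treated with $g$ and $h$ interchanged. For all $c\neq h$ and $c'\neq g$ we obtain

$$q\le P_{ghc}+Q_{ghc}+P_{hgc'}+Q_{hgc'} . \tag{18}$$

*The grids.* For $k=1,2,\dots$ define a coarse grid, and a finer grid around each of its points:

$$G_k=\{g\in4^{-k}\mathbb Z[i]:|g|\le k\},\qquad \Gamma_k(g)=\{c\in8^{-k}\mathbb Z[i]:|c-g|\le2\cdot4^{-k}\}. \tag{19}$$

They have at most $9k^2\,16^k$ and $25\cdot4^k$ points, respectively. Call $g,h\in G_k$ *separated* if $|g-h|\ge1/k$. In that case $|h-c|\ge1/(2k)$ for all $c\in\Gamma_k(g)$. For each $k$, take $L$ large enough for the finitely many gates involved. Only countably many interferometers occur in all, so the inequalities (18) hold simultaneously almost everywhere.

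For separated $g,h$ put

$$X_{gh}=\min_{c\in\Gamma_k(g)}P_{ghc}+\sum_{c'\in\Gamma_k(h)}Q_{hgc'},\qquad W_k(g)=\sum_{h\text{ separated from }g}X_{gh}. \tag{20}$$

Using the two minimizing points in (18) gives

$$q\le X_{gh}+X_{hg}\le W_k(g)+W_k(h). \tag{21}$$

*The estimate.* For all large $k$ there is a point $g_k\in G_k$ with $|u-g_k|\le4^{-k}$. There is then a point $c\in\Gamma_k(g_k)$ with $|u-c|\le8^{-k}$. For $h$ separated from $g_k$ and any $c'\in\Gamma_k(h)$, Eq. (17) yields

$$\langle P_{g_khc}\rangle\le16k^2\,64^{-k},\qquad \langle Q_{hg_kc'}\rangle\le64k^4\,256^{-k}. \tag{22}$$

Summing over $c'$ and $h$,

$$\langle W_k(g_k)\rangle\le9k^2\,16^k\,(16k^2+1600k^4)\,64^{-k}=O(k^6\,4^{-k}). \tag{23}$$

This is summable in $k$, so $W_k(g_k)\to0$ almost everywhere.

Let $\hat g_k(\lambda)$ minimize $W_k$ over $G_k$, with ties broken in a fixed order. It is a measurable function of $\lambda$, defined without reference to $\psi$ or $\mu$. If $\hat g_k$ and $g_k$ are separated, (21) gives $q\le2W_k(g_k)$. Where $q>0$ this happens only finitely often. Hence $\hat g_k\to u$ almost everywhere on the set $\{q>0\}$.

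Finally, given $\lambda$, choose the first mode $x$ with $p_x(\lambda)>0$. The limits just constructed supply $\psi_y/\psi_x$ for every $y$. Let $F(\lambda)$ be the ray with these ratios, or a fixed ray where the construction fails.

**Result 3.** *In every model satisfying (a) and (b), there is one measurable function $F$ such that $F(\lambda)$ is almost surely the ray of $\psi$, for every $\psi\in\mathbb C^N$ and every preparation of it.*

Nothing was assumed about the variables of the vacuum. The overlapping ensembles of [6] therefore cannot survive in any local theory that covers all one-particle interferometers. Both meanings that Hofer gave the wave function are needed: it fixes the statistics, and it is a property of the individual member.

## VII. Spreading of a wave packet

Take the modes to be the sites of a finite chain. Apply two-mode unitaries alternately to even and odd bonds, with local phases for a potential. This is the usual discretization of the Schrödinger equation, and it is an experiment in the sense of Sec. II.

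By Result 1 the particle has distribution $|\psi_j(t)|^2$ at every step, for any initial packet, and it moves only between neighbouring sites. The distribution of the field does not change. What spreads is the region in which the field is correlated with $w$. No additional force or restriction on initial conditions is required.

## VIII. Collapse of the wave function

An ideal detector in mode $j$ has a null outcome with $\kappa=1$ and $A=0$. This outcome removes the members with $J=j$ from the ensemble and replaces the field in $j$ by fresh vacuum. A click destroys or redraws the string $w$, which ends its correlation with all distant fields. Those fields are untouched, and they are now an independent vacuum. Collapse in real space is thus a selection of members together with a disturbance at the detector. By Result 3 selection alone could not do it, since a subensemble retains the value of $F$.

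Null outcomes do leave a trace, because they reduce $\|\rho\|$. One might hope for a better local model with the following property, which is preparation noncontextuality [20] restricted to pure states:

**(U)** If a list of modes is in a pure state, the vacuum included, the distribution of their variables depends only on that state and not on how it was prepared.

Assume (U), and let $\mu_\pm$ be the ensembles of the two-mode states $(1,\pm1)/\sqrt2$. With $e_j$ the basis vectors, prepare

$$\psi=\frac{1}{\sqrt{2M+1}}\Big(e_0+\sum_{j=1}^Me_j-\sum_{j=M+1}^{2M}e_j\Big) \tag{24}$$

and put an ideal detector on every mode. Let $\sigma$ be the distribution of the incoming variables $\lambda_0,\dots,\lambda_{2M}$, conditional on a click in mode 0. We compute its marginals in two ways.

First, this click prepares the vacuum in all other modes. By (U), the variables $\lambda_1,\dots,\lambda_{2M}$ are independent under $\sigma$, each with distribution $\nu$.

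Second, the click implies null outcomes in all modes other than 0 and $j$. Conditioning on those null outcomes alone prepares $\mu_+$ on modes $0,j$ if $j\le M$, and $\mu_-$ otherwise. The marginal of $\sigma$ on $(\lambda_0,\lambda_j)$ is therefore $\sigma_\pm$, defined as $\mu_\pm$ conditioned on a click in its first mode. These two measures do not depend on $M$, and $\sigma_\pm\le2\mu_\pm$.

Let $f$ and $g$ be bounded real measurable functions with $\int g\,d\nu=0$. The functions $g(\lambda_j)$, $j\ge1$, are orthogonal under $\sigma$, so Bessel's inequality gives

$$M\Big(\int f\otimes g\;d\sigma_\pm\Big)^2\le\sup f^2\int g^2\,d\nu . \tag{25}$$

Since $M$ is arbitrary, the integral on the left vanishes. Each $\sigma_\pm$ is thus the product of its first marginal with $\nu$. Both first marginals equal the distribution of $\lambda_0$ under $\sigma$, so $\sigma_+=\sigma_-$.

A balanced beam splitter, however, sends $\mu_+$ and $\mu_-$ to opposite ports with certainty. Since $\sigma_\pm\le2\mu_\pm$, it does the same to $\sigma_+$ and $\sigma_-$. This is a contradiction.

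**Result 4.** *No exact local model satisfies (U). If a click always leaves the other modes in the vacuum ensemble, then the ensemble left by null outcomes must depend on more than the reduced wave function.*

The dependence on history in our model is therefore unavoidable.

## IX. The quantum eraser

Consider two paths with relative phase $\varphi$, and rotate the polarization in one of them. After recombination, the two polarization modes at one output have amplitudes $1/2$ and $e^{i\varphi}/2$. The particle arrives there with probability $1/2$, whatever the phase.

A diagonal polarizer has a conserving outcome with $\kappa=1$ and $A$ the projector on $(1,1)/\sqrt2$. By (11) the particle arrives and passes with probability

$$\tfrac18|1+e^{i\varphi}|^2=\tfrac14(1+\cos\varphi). \tag{26}$$

The fringes that Hofer obtained for intensities appear here in single counts. The polarizer may be inserted at the last moment, because $\varphi$ is present in the local correlations throughout.

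The model also describes erasure by a second measurement [21]. A weak detector of strength $0<\gamma<1$ in one mode has

$$\kappa_\pm=\sqrt{(1\mp\gamma)/2},\qquad A_\pm=\sqrt{(1\pm\gamma)/2}. \tag{27}$$

The outcome $+$ multiplies the local amplitude by $A_+/\kappa_+>1$, even when the particle is elsewhere, and this is where the level shift in (9) is needed. A subsequent outcome $-$ multiplies it by the reciprocal. The wave function and its interference are then restored by purely local steps.

## X. Interaction-free measurements

Place an absorber in one arm of a balanced Mach–Zehnder interferometer [22]. With probability $1/2$ the particle takes the other arm. The absorber then replaces its own field by fresh vacuum, which changes no average of the field but removes the correlation with $w$. At the second beam splitter the particle reads amplitude zero in the blocked arm, and it reaches the formerly dark port with total probability $1/4$. This is the continuous counterpart of the phase randomization in [6].

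Result 1 applies equally to the $m$-stage version of Kwiat et al. [22], whose success probability $\cos^{2m}(\pi/2m)$ tends to one. A local account thus exists at unit detection efficiency, and the appeal to undetected energy in [3] is not needed.

## XI. Conclusion

For one particle in a finite network we have found that: (i) an exact local ensemble exists for all devices that conserve or absorb the particle, with a field that is always distributed as the vacuum; (ii) at fixed accuracy the intrinsic memory needed for unitary networks is proportional to the number of modes; (iii) in every exact local model a single member determines the wave function; and (iv) the wave function does not in turn determine the ensemble.

The construction proves existence and is not offered as the actual dynamics of electrons or photons. We have not taken a continuum limit, and erasers that use a second quantum system as a marker lie outside the setting. Results 3 and 4 use the exact predictions of QT in interferometers of unbounded size.
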